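\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\no{\mathbf{No}}
\newcommand\J{\mathbb{J}}
\newcommand\li{\mathbb{L}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathfrak{M}}
\newcommand\Hc{\mathfrak{H}}
\newcommand\Pa{\mathcal{P}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\om{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\sleq{\leq_{s}}
\DeclareMathOperator\supp{S}
\DeclareMathOperator\sign{sign}

\title{Surreal derivations via hereditary classes of monomials}
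\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berarducci and Mantova proved that the surreal numbers form a field
  of transseries and carry a surjective derivation of Hardy type which
  respects infinite sums and exponentiation. We give a short proof of
  these results, for the same derivation, assuming only material from
  the books of Conway and Gonshor. Both the transseries axiom T4 and
  the summability of the series defining the derivation follow from
  one induction principle for monomials.
\end{abstract}

\maketitle

\section{Introduction}

The ordered field $\no$ of surreal numbers \cite{Conway1976} is a
field of generalized power series with real coefficients, and it has
an exponential function \cite{Gonshor1986}. In both respects it
resembles the fields of transseries used in asymptotic analysis, whose
elements can be differentiated. Berarducci and Mantova \cite{BM}
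showed that surreal numbers can be differentiated too. The purpose of
this paper is to give a short proof of their three main theorems.

\begin{main}[\ref{cor:existence}]
  There is a map $D:\no\to\no$ such that:
  \begin{enumerate}
  \item $D(xy)=xD(y)+yD(x)$ for all $x,y$;
  \item if $(x_i)_{i\in I}$ is summable, then so is
    $(D(x_i))_{i\in I}$, and $D(\sum_i x_i)=\sum_i D(x_i)$;
  \item $D(\exp(x))=\exp(x)D(x)$ for all $x$;
  \item $\ker(D)=\R$;
  \item $D(x)>0$ whenever $x>\N$.
  \end{enumerate}
\end{main}

Such a map is a \textbf{surreal derivation}. As in \cite{BM}, we show
more generally that every ``pre-derivation'' on the log-atomic numbers
extends to a surreal derivation (Theorem~\ref{thm:extension}). One
explicit pre-derivation yields the Berarducci--Mantova derivation
$\partial$.

\begin{main}[\ref{thm:liouville}]
  The derivation $\partial$ is surjective and maps infinitesimals to
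  infinitesimals. Thus $(\no,\partial)$ is a Liouville closed
  $H$-field with small derivation, in the terminology of \cite{AD}.
\end{main}

\begin{main}[\ref{thm:t4}]
  The field $\no$ satisfies Schmeling's axioms for a field of
  transseries \cite[Def.\ 2.2.1]{Schmeling2001}.
\end{main}

There is a natural formula for a surreal derivation. A monomial $\m$
must have derivative $\m D(\log\m)$, and $\log\m$ is a series whose
monomials can be treated in the same way. This leads to a sum over
``paths'', an idea of van der Hoeven \cite{vdH1997} and Schmeling
\cite{Schmeling2001}. The difficulty is to prove that the sum exists.

In \cite{BM} this is done by induction on an ordinal rank. To obtain
the rank, the authors introduce a partial order of nested truncation,
prove that it is well-founded through a study of how products,
inverses and exponentials interact with simplicity, and then determine
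how the rank behaves along paths. Ehrlich and Kaplan
\cite[Prop.\ 7.2]{EK} later proved Theorem~C without the rank, using
their theory of initial logarithmic and exponential subspaces of
$\no$; to reach Theorem~A from there, one must still deduce
summability from Schmeling's axiom T4. Aschenbrenner, van den Dries
and van der Hoeven \cite{ADH} gave a second proof of the surjectivity
of $\partial$, which takes the construction of $\partial$ as given and
uses the general theory of $H$-fields.

\medskip

Our strategy is to examine a simplest counterexample directly. Write
$\M$ for the group of monomials and $\supp(x)$ for the support of $x$.
Call a class $\Hc\subseteq\M$ \textbf{hereditary} if, for every
$\m\in\M$,
\begin{equation}
  \m\in\Hc\iff\supp(\log\m)\subseteq\Hc.\label{eq:hereditary}
\end{equation}
We prove (Theorem~\ref{thm:spine}) that a hereditary class
$\Hc\neq\M$ must omit a sequence of monomials $\m_0,\m_1,\dots$ of the
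very special form
\[
  \log\m_i=\gamma_i\pm\m_{i+1},\qquad
  \supp(\gamma_i)\subseteq\Hc,\qquad\supp(\gamma_i)>\m_{i+1}.
\]
The proof never looks at more than one logarithm at a time. Applied to
the monomials whose paths satisfy T4, this gives Theorem~C at once.
Applied to the monomials for which the sum over paths exists, it gives
Theorem~A. No nested truncations, ranks or initial subspaces are
needed, nor is the theory of levels and $\kappa$-numbers. For
Theorem~B we write down an asymptotic integral and apply Zorn's lemma.

\medskip

Several ingredients come from earlier work, although all are proved
here. The definition of the derivation is that of \cite{BM}, with the
pre-derivation written as in \cite{ADH}. Lemma~\ref{lem:one-step} is a
one-step version of \cite[Thm.\ 4.26]{BM}, whose proof uses the same
side condition on logarithms. Lemmas~\ref{lem:compare}
and~\ref{lem:dominant} correspond to \cite[Cor.\ 6.17, Lemma 6.23]{BM},
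and once summability is known we verify the axioms as is done there.
Following the first monomial that falls outside a given class is in
the spirit of the $\Delta$-paths of \cite{EK}, and a simplest
counterexample also serves in \cite{BH} to prove a hyperserial version
of T4. Lemma~\ref{lem:tame} is a counterpart of the results on
exponential extensions in \cite{Schmeling2001,KM}. Our contribution is
the induction principle for arbitrary hereditary classes, its short
proof, and the direct deduction of summability from it. We do not
revisit the complementary results of \cite{BM}, such as the
parametrization of the log-atomic numbers or the characterization of
$\partial$ by simplicity.

\tableofcontents

\section{Surreal numbers}

This section fixes notation and recalls standard facts from
\cite{Conway1976} and \cite[Chs.\ 2--5]{Gonshor1986}.

\subsection{Order and simplicity}

Surreal numbers are sequences of signs of ordinal length. We write
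$x\sleq y$ if $x$ is an initial segment of $y$. This \textbf{simplicity}
order is well-founded and is preserved by $x\mapsto-x$. Given sets
$A<B$, the number $x=A\mid B$ is characterized by $A<x<B$ and
\begin{equation}
  A<y<B\implies x\sleq y.\label{eq:cut}
\end{equation}
The symbols $x'$ and $x''$ range over the proper initial segments of
$x$ which are respectively smaller and greater than $x$. We have
\begin{equation}
  x\sleq y\iff x'<y<x''\text{ for all }x',x'',\label{eq:canonical}
\end{equation}
and $x+y=\{x'+y,\,x+y'\}\mid\{x''+y,\,x+y''\}$.

We write $x\preceq y$ if $|x|\leq k|y|$ for some $k\in\N$, and
$x\prec y$ if $k|x|<|y|$ for all $k\in\N$. Moreover, $x\asymp y$ means
$x\preceq y\preceq x$, and $x\sim y$ means $x-y\prec x$.

\subsection{The omega-map}

The formula $\omega^x=\{0,k\omega^{x'}\}\mid\{2^{-k}\omega^{x''}\}$,
with $k\in\N$, defines an isomorphism from $(\no,+,<)$ onto the
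ordered multiplicative group $\M$ of \textbf{monomials}. Every
$v\neq0$ satisfies $v\asymp\m$ for a unique $\m\in\M$, its
\textbf{leading monomial}, and then $\m\sleq|v|$. On $\M$ the
relations $<$ and $\prec$ agree. Note that
\begin{equation}
  x\sleq y\iff\omega^x\sleq\omega^y.\label{eq:omega}
\end{equation}
Indeed, the forward implication follows from \eqref{eq:canonical} and
\eqref{eq:cut}. It shows that $\omega^{x'}$ and $\omega^{x''}$ are
proper initial segments of $\omega^x$. Hence $\omega^x\sleq\omega^y$
implies $\omega^{x'}<\omega^y<\omega^{x''}$, that is, $x'<y<x''$.

\subsection{Summability}

The normal form identifies $\no$ with the ordered field of series
$x=\sum_{\m\in\M}x_\m\m$ with real coefficients whose \textbf{support}
$\supp(x)=\{\m:x_\m\neq0\}$ is a reverse well-ordered set. The numbers
with $\supp(x)>1$ form the additive group $\J$ of \textbf{purely
  infinite} numbers. We call $z$ a \textbf{truncation} of $y$ if
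$y-z\prec\m$ for all $\m\in\supp(z)$; in this case $z\sleq y$
\cite[Thm.\ 5.12]{Gonshor1986}.

A family indexed by a set is \textbf{summable} if the union of its
supports is reverse well-ordered and each monomial occurs in only
finitely many of them. Its sum is then computed coefficientwise.
Subfamilies and finite unions of summable families are summable, and
such sums can be regrouped and multiplied term by term. A family
$(t_i)$ of non-zero real multiples of monomials is summable if and
only if it has no \textbf{ascending sequence}, by which we mean a
sequence of distinct indices $i_0,i_1,\dots$ with
$t_{i_0}\preceq t_{i_1}\preceq\cdots$.

\section{Exponentiation}

\subsection{Gonshor's results}

We use the following properties of $\exp$.

\begin{fact}[{\cite[Ch.\ 10]{Gonshor1986}}]\label{fact:exp}\leavevmode
  \begin{enumerate}
  \item The map $\exp$ is an isomorphism
    $(\no,+,<)\to(\no^{>0},\cdot,<)$ extending the real exponential.
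    We have $\exp(\varepsilon)=\sum_n\varepsilon^n/n!$ for
    $\varepsilon\prec1$, and $\exp(x)\succ x^n$ for $x>\N$ and
    $n\in\N$.
  \item $\exp(\J)=\M$.
  \item For $x>0$, define $c(x)$ by $x\asymp\omega^{c(x)}$. The
    recursion
    \[
      g(x)=\{c(x),\,g(x')\}\mid\{g(x'')\},
    \]
    in which only positive $x'$ are used, defines a strictly
    increasing map $g:\no^{>0}\to\no$. For
    $\gamma=\sum_x a_x\omega^x\in\J$ we have
    $\exp(\gamma)=\omega^{G(\gamma)}$, where
    $G(\gamma):=\sum_x a_x\omega^{g(x)}$
    \cite[Thms.\ 10.11, 10.13]{Gonshor1986}.
  \item For every ordinal $\alpha$ we have
    $g(\omega^{-\alpha})=-\alpha+1$ \cite[Thm.\ 10.15]{Gonshor1986}.
  \end{enumerate}
\end{fact}

The inverse of $\exp$ is $\log$, and $\exp_n$, $\log_n$ denote the
$n$-th iterates. By (1), $(\log x)^n\prec x$ for all $x>\N$ and
$n\in\N$.

\subsection{Simplicity}

The next lemma is all we need to know about the effect of $\exp$ on
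simplicity.

\begin{lem}\label{lem:one-step}
  Let $\gamma,\delta\in\J$, $r\in\R\setminus\{0\}$ and
  $\p,\q\in\M^{>1}$, with $\supp(\gamma)>\p>\supp(\delta)$ and
  $\supp(\gamma)>\q$. If $\q\sleq\p$ and $\log\q\prec\p$, then
  \[
    \exp(\gamma+\sign(r)\q)\sleq\exp(\gamma+r\p+\delta).
  \]
\end{lem}

\begin{proof}
  Write $\q=\omega^x$ and $\p=\omega^y$, with $x,y>0$. By
  \eqref{eq:omega} we have $x\sleq y$, hence $g(x')<g(y)<g(x'')$. For
  every $k\in\N$ we have
  $\omega^{kx}=\q^k<\exp(\p)=\omega^{\omega^{g(y)}}$. Thus
  $x\prec\omega^{g(y)}$, that is, $c(x)<g(y)$. By \eqref{eq:cut} it
  follows that $g(x)\sleq g(y)$.

  Put $z:=G(\gamma)$, $u:=\sign(r)\omega^{g(x)}$ and
  $v:=G(r\p+\delta)\sim r\omega^{g(y)}$. Then
  $|u|\sleq\omega^{g(y)}\sleq|v|$ and $u,v$ have the same sign, so
  $u\sleq v$. By \eqref{eq:omega} and Fact~\ref{fact:exp}(3), our goal
  is $z+u\sleq z+v$. By \eqref{eq:cut}, it is enough to check that
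  \[
    z+u'<z+v<z+u''\quad\text{and}\quad z'+u<z+v<z''+u.
  \]
  The first pair of inequalities holds because $u\sleq v$. For the
  second, let $w$ be some $z'$ or $z''$. Then $z\not\sleq w$, so $z$
  is not a truncation of $w$, and $w-z\succeq\m$ for some
  $\m\in\supp(z)$. Since $g$ is strictly increasing, $u,v\prec\m$.
  Hence $|v-u|<|w-z|$, as required.
\end{proof}

\section{Hereditary classes}

We can now prove the induction principle for the classes satisfying
\eqref{eq:hereditary}.

\begin{defn}
  A \textbf{spine} over a hereditary class $\Hc$ is a sequence
  $(\m_i)_{i\in\N}$ of infinite monomials, none of which is in $\Hc$,
  such that for every $i$ we can write
  $\log\m_i=\gamma_i\pm\m_{i+1}$ with $\supp(\gamma_i)\subseteq\Hc$
  and $\supp(\gamma_i)>\m_{i+1}$.
\end{defn}

\begin{thm}\label{thm:spine}
  If $\Hc$ is hereditary and $\Hc\neq\M$, then there is a spine over
  $\Hc$.
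\end{thm}

\begin{proof}
  Call a monomial \emph{bad} if it is not in $\Hc$. Thus $\m$ is bad
  if and only if $\supp(\log\m)$ contains a bad monomial. For
  $\n,\m\in\M^{>1}$, write $\n\sqsubseteq\m$ if
  \begin{itemize}
  \item[(a)] $\n\sleq\m$;
  \item[(b)] $\log\n\prec\m$;
  \item[(c)] all monomials between $\n$ and $\m$, endpoints included,
    are bad.
  \end{itemize}
  Every bad infinite monomial $\m$ satisfies $\m\sqsubseteq\m$. Call
  it \emph{minimal} if $\n\sqsubseteq\m$ implies $\n=\m$. Bad infinite
  monomials exist, since the logarithm of any bad monomial has one in
  its support. By (a) and the well-foundedness of simplicity, there is
  a minimal one. The theorem therefore follows by iterating the next
  claim.

  \smallskip\noindent\emph{Claim. Let $\m$ be minimal, and let $\p$ be
    the largest bad monomial in $\supp(\log\m)$. Write
    $\log\m=\gamma+r\p+\delta$ with $r\in\R\setminus\{0\}$ and
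    $\supp(\gamma)>\p>\supp(\delta)$, so that
    $\supp(\gamma)\subseteq\Hc$. Then $r=\pm1$, $\delta=0$, and $\p$
    is minimal.}

  \smallskip Take any $\q\sqsubseteq\p$. The monomials of $\gamma$ are
  greater than $\p$ and are not bad, so by (c) they are greater than
  $\q$. Put $\n:=\exp(\gamma+\sign(r)\q)$. This is a monomial, and it
  is infinite because $\log\n$ has the same sign as $\log\m$. We check
  that $\n\sqsubseteq\m$.

  (a) This is Lemma~\ref{lem:one-step}.

  (b) If $\gamma\neq0$, then $\log\n\sim\log\m\prec\m$. If $\gamma=0$,
  then $\log\q\prec\p\asymp\log\m$, and so $\log\n=\q\prec\m$.

  (c) Let $\om$ be a monomial between $\n$ and $\m$. Then
  $\log\om-\gamma$ lies between $\sign(r)\q$ and $r\p+\delta$. These
  two numbers have the same sign, so the leading monomial of
  $\log\om-\gamma$ lies between $\q$ and $\p$ and is bad. It does not
  occur in $\gamma$, hence it occurs in $\log\om$. Therefore $\om$ is
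  bad.

  The minimality of $\m$ now gives $\n=\m$, that is,
  $\sign(r)\q=r\p+\delta$. Choosing $\q=\p$ we find $r=\pm1$ and
  $\delta=0$. The same equation then shows that every
  $\q\sqsubseteq\p$ equals $\p$, so $\p$ is minimal.
\end{proof}

\section{Transseries}

\begin{defn}
  A \textbf{path} from $\m\in\M$ is a sequence of monomials
  $P=(\p_i)_{i\in\N}$ with $\p_0=\m$ and
  $\p_{i+1}\in\supp(\log\p_i)$ for all $i$. We also write $P(i)$ for
  $\p_i$, and we let $r_i(P)$ be the coefficient of $\p_{i+1}$ in
  $\log\p_i$. The \textbf{tail} of $P$ is the path
  $P^+:=(\p_{i+1})_{i\in\N}$.
\end{defn}

The paths from a given monomial form a set, which is empty for $\m=1$.
All entries of a path, except possibly the first, are infinite.

For $\no$, Schmeling's axioms T1--T3 say that every positive number
has a logarithm, that $\log(\M)\subseteq\J$, and that the usual Taylor
expansion holds on infinitesimals. They are contained in
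Fact~\ref{fact:exp}. The remaining axiom requires every path $P$ to
have the following property.
\begin{itemize}
\item[\textbf{T4.}] For all sufficiently large $i$, we have
  $r_i(P)=\pm1$ and $P(i+1)$ is the smallest element of
  $\supp(\log P(i))$.
\end{itemize}

\begin{thm}\label{thm:t4}
  Every path satisfies T4. Hence $\no$ is a field of transseries.
\end{thm}

\begin{proof}
  Let $\Hc$ be the class of the monomials all of whose paths satisfy
  T4. A path satisfies T4 if and only if its tail does, so $\Hc$ is
  hereditary. Suppose that $(\m_i)$ is a spine over $\Hc$. The spine
  is itself a path satisfying T4. Any other path from $\m_0$ passes
  through some $\supp(\gamma_i)\subseteq\Hc$, so it satisfies T4 as
  well. Thus $\m_0\in\Hc$, a contradiction. By
  Theorem~\ref{thm:spine}, $\Hc=\M$.
\end{proof}

\section{Log-atomic numbers}

\subsection{Terminating paths}

A number $\lambda>\N$ is \textbf{log-atomic} if $\log_n\lambda\in\M$
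for all $n\in\N$. The class $\li$ of these numbers is closed under
$\exp$ and $\log$, and the only path from $\lambda\in\li$ is
$(\log_i\lambda)_{i\in\N}$. A path is \textbf{terminating} if some
entry, and hence every later entry, is in $\li$. The \textbf{dominant
  path} of a monomial $\m\neq1$ is the path $Q$ from $\m$ in which
each $Q(i+1)$ is the leading monomial of $\log Q(i)$.

\begin{cor}\label{cor:dominant-terminates}
  The dominant path $Q$ of a monomial $\m\neq1$ is terminating. If
  $\m>1$, then $r_i(Q)>0$ for all $i$.
\end{cor}

\begin{proof}
  Whenever $Q(i)>1$, the leading coefficient $r_i(Q)$ of $\log Q(i)$
  is positive. By T4, for large $i$ this coefficient is $1$, and
  $Q(i+1)$ is both the largest and the smallest monomial of
  $\log Q(i)$. Thus $\log Q(i)=Q(i+1)$ for all large $i$.
\end{proof}

\subsection{Pre-derivations}

\begin{defn}[\cite{BM}]
  A \textbf{pre-derivation} is a map $D_\li:\li\to\R^{>0}\M$ such
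  that, for all $\lambda,\mu\in\li$,
  \[
    D_\li(\lambda)=\lambda D_\li(\log\lambda)\quad\text{and}\quad
    \log D_\li(\lambda)-\log D_\li(\mu)\prec\max\{\lambda,\mu\}.
  \]
\end{defn}

To construct one, put $\ell_\alpha:=\omega^{\omega^{-\alpha}}$ for
each ordinal $\alpha$. This is a strictly decreasing sequence of
infinite monomials with $\ell_0=\omega$. By
Fact~\ref{fact:exp}(3,4) we have $\log\ell_\alpha=\ell_{\alpha+1}$, so
$\ell_\alpha\in\li$. An infinite monomial $\omega^x$ exceeds
$\ell_\alpha$ as soon as $-\alpha<c(x)$. Hence, for $\lambda\in\li$,
there is a least ordinal $\nu(\lambda)$ such that
$\ell_{\nu(\lambda)}<\log_n\lambda$ for all $n\in\N$. We set
\begin{equation}
  \partial_\li(\lambda):=\exp\Bigl(\sum_{i\geq1}\log_i\lambda
  -\sum_{\beta<\nu(\lambda)}\ell_{\beta+1}\Bigr).\label{eq:pre}
\end{equation}
Both sums run over strictly decreasing sequences of infinite
monomials, so they exist and $\partial_\li(\lambda)\in\M$. Since
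$\nu(\ell_\alpha)=\sup_n(\alpha+n)$, we have
\begin{equation}
  \partial_\li(\ell_\alpha)=
  \exp\Bigl(-\sum_{\beta<\alpha}\ell_{\beta+1}\Bigr),
  \qquad\text{in particular}\quad\partial_\li(\omega)=1.
  \label{eq:d-ell}
\end{equation}

\begin{prop}\label{prop:pre}
  The map $\partial_\li$ is a pre-derivation.
\end{prop}

\begin{proof}
  The first condition follows from $\nu(\log\lambda)=\nu(\lambda)$.
  For the second, we may assume $\mu\leq\lambda$, so that
  $\nu(\mu)\geq\nu(\lambda)$. Each monomial of
  $\log\partial_\li(\lambda)-\log\partial_\li(\mu)$ is then of the
  form $\log_i\lambda$ or $\log_i\mu$ with $i\geq1$, or
  $\ell_{\beta+1}$ with $\beta\geq\nu(\lambda)$. All of these are
  smaller than $\lambda$.
\end{proof}

\begin{rem}\label{rem:same}
  As observed in \cite[\S2]{ADH}, this is the pre-derivation of
  \cite[Def.\ 6.7]{BM}. Indeed, the numbers $\kappa_{-\alpha}$ used
  there are the numbers $\ell_{\omega\alpha}$ (ordinal product).
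  Grouping the second sum in \eqref{eq:pre} into blocks of length
  $\omega$ turns it into
  $\sum_\alpha\sum_{i\geq1}\log_i\kappa_{-\alpha}$, taken over the
  ordinals $\alpha$ with $\exp_n(\kappa_{-\alpha})>\lambda$ for some
  $n$.
\end{rem}

\section{Surreal derivations}

Throughout this section, $D_\li$ is an arbitrary pre-derivation.

\subsection{Path-derivatives}

\begin{defn}
  The \textbf{path-derivative} of a terminating path $P=(\p_i)$ is
  \begin{equation}
    D(P):=\Bigl(\prod_{i<k}r_i(P)\p_i\Bigr)D_\li(\p_k),
    \label{eq:path}
  \end{equation}
  where $k$ is any index with $\p_k\in\li$.
\end{defn}

The choice of $k$ is irrelevant, because $\p_k\in\li$ implies
$r_k(P)=1$ and $D_\li(\p_k)=\p_kD_\li(\p_{k+1})$. The number $D(P)$ is
a non-zero real multiple of a monomial, and
\begin{equation}
  D(P)=r_0(P)\,\p_0\,D(P^+).\label{eq:tail}
\end{equation}
In the next three lemmas, $P=(\p_i)$ and $Q=(\q_i)$ are terminating
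paths.

\begin{lem}\label{lem:growth}
  If $\p_0$ and $\q_0$ are infinite, then $D(P)\prec\p_0^2\,D(Q)$.
\end{lem}

\begin{proof}
  Put $a:=\log\p_0$ and $b:=\log\q_0$; both are positive infinite.
  Since $\p_{i+1}\preceq\log\p_i\prec\p_i$ for all $i$, we have
  $\log\p_i\prec\p_i\preceq a$ for $i\geq1$. Likewise
  $\log\q_i\prec\q_i\preceq b$ for $i\geq1$. Choose $k\geq1$ with
  $\p_k,\q_k\in\li$. Then
  $\log D_\li(\p_k)-\log D_\li(\q_k)\prec\max\{\p_k,\q_k\}\preceq a+b$.
  Taking logarithms in \eqref{eq:path}, we find $\eta\prec a+b$ such
  that
  \[
    \log|D(P)/D(Q)|=a-b+\eta<a-b+\tfrac12(a+b)<\tfrac32a.
  \]
  Hence $|D(P)/D(Q)|<\p_0^{3/2}\prec\p_0^2$.
\end{proof}

\begin{lem}\label{lem:compare}
  Suppose that, for some $i$, we have $\p_j\leq\q_j$ for all $j\leq i$
  and $\p_{i+1}\notin\supp(\log\q_i)$. Then $D(P)\prec D(Q)$.
\end{lem}

\begin{proof}
  By \eqref{eq:tail} we may delete the first $i$ entries of both paths
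  and assume $i=0$. The monomial $\p_1$ occurs in $\log\p_0$ and not
  in $\log\q_0$, so it occurs in $\log(\q_0/\p_0)$. Hence
  $\q_0/\p_0>1$ and
  $\p_1^2\preceq(\log(\q_0/\p_0))^2\prec\q_0/\p_0$. By
  Lemma~\ref{lem:growth},
  \[
    D(P)\asymp\p_0D(P^+)\prec\p_0\p_1^2D(Q^+)\prec\q_0D(Q^+)
    \asymp D(Q).\qedhere
  \]
\end{proof}

\begin{lem}\label{lem:dominant}
  If $Q$ is the dominant path of $\q_0$, $\p_0\leq\q_0$ and $P\neq Q$,
  then $D(P)\prec D(Q)$.
\end{lem}

\begin{proof}
  Note that $\p_{j+1}\in\supp(\log\q_j)$ implies
  $\p_{j+1}\leq\q_{j+1}$, with equality if $\q_j\in\li$. If
  $\p_{i+1}\notin\supp(\log\q_i)$ for some $i$, then
  Lemma~\ref{lem:compare} applies to the least such $i$. Otherwise
  $\p_j\leq\q_j$ for all $j$, with equality for large $j$ but not for
  all $j$, and we conclude by \eqref{eq:path}.
\end{proof}

\subsection{Summability}

Given a set $X$ of monomials, let $\Pa(X)$ be the set of terminating
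paths which start in $X$. We call $X$ \textbf{tame} if the family
$(D(P))_{P\in\Pa(X)}$ is summable, and we call a monomial $\m$ tame if
$\{\m\}$ is. We write $\Pa(\m)$ for $\Pa(\{\m\})$.

\begin{lem}\label{lem:tame}
  A reverse well-ordered set $X$ of tame monomials is tame.
\end{lem}

\begin{proof}
  Suppose that $P_0,P_1,\dots$ are distinct paths in $\Pa(X)$ with
  $D(P_0)\preceq D(P_1)\preceq\cdots$, and put $\n_j:=P_j(0)$. Only
  finitely many $P_j$ can start at any one tame monomial. As $X$ is
  reverse well-ordered, we may pass to a subsequence and assume
  $\n_0>\n_1>\cdots$.

  Since $D(P_j)\succeq D(P_0)$, Lemma~\ref{lem:compare} shows that
  $P_j(1)\in\supp(\log\n_0)$. Replacing the first entry of $P_j$ by
  $\n_0$ therefore gives a path $Q_j\in\Pa(\n_0)$. By \eqref{eq:tail}
  we have $D(Q_j)\asymp(\n_0/\n_j)D(P_j)$, so
  $D(Q_0)\prec D(Q_1)\prec\cdots$. This contradicts the tameness of
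  $\n_0$.
\end{proof}

\begin{prop}\label{prop:summable}
  Every reverse well-ordered set of monomials is tame.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:tame}, it suffices to show that the class $\Hc$ of
  tame monomials is $\M$. The map $P\mapsto P^+$ is a bijection from
  $\Pa(\m)$ to $\Pa(\supp(\log\m))$, and $D(P)\asymp\m D(P^+)$. So
  $\m$ is tame if and only if the set $\supp(\log\m)$ is tame. By
  Lemma~\ref{lem:tame}, it follows that $\Hc$ is hereditary.

  If $\Hc\neq\M$, Theorem~\ref{thm:spine} gives a spine $(\m_i)$ over
  $\Hc$, say $\log\m_i=\gamma_i\pm\m_{i+1}$. Let $\Pa_i$ be the set of
  terminating paths which begin with $\m_0,\dots,\m_i$ and continue
  with an element of $\supp(\gamma_i)$. The set $\supp(\gamma_i)$ is
  tame by Lemma~\ref{lem:tame}, so $(D(P))_{P\in\Pa_i}$ is summable by
  \eqref{eq:tail}. The sets $\Pa_i$ cover $\Pa(\m_0)$, except possibly
  for the spine itself. As $\m_0$ is not tame, there is an ascending
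  sequence in $\bigcup_i\Pa_i$.

  Let $Q\in\Pa_i$ be its first member, and put $\q:=Q(i+1)$. Then
  $\q>\m_{i+1}$ and $\q\in\Hc$. Since $\Hc$ is hereditary and
  $\m_{i+2}\notin\Hc$, we have $\m_{i+2}\notin\supp(\log\q)$. By
  Lemma~\ref{lem:compare}, applied at the index $i+1$, every
  terminating path $P$ beginning with $\m_0,\dots,\m_{i+2}$ satisfies
  $D(P)\prec D(Q)$. The ascending sequence is thus contained in
  $\Pa_0\cup\dots\cup\Pa_{i+1}$. This is impossible, because a finite
  union of summable families is summable.
\end{proof}

\subsection{Extending a pre-derivation}

By Proposition~\ref{prop:summable}, we may define
\begin{equation}
  D(x):=\sum_{P\in\Pa(\supp(x))}x_{P(0)}\,D(P)\qquad(x\in\no).
  \label{eq:D}
\end{equation}
This map is $\R$-linear, vanishes on $\R$, and extends $D_\li$.

\begin{lem}\label{lem:leading}
  Let $x\neq0$ have leading monomial $\m\neq1$, and let $Q$ be the
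  dominant path of $\m$. Then:
  \begin{enumerate}
  \item $D(x)\sim x_\m D(Q)$, and in particular $D(x)\neq0$;
  \item the relations $y\prec x$, $y\preceq x$, $y\sim x$ imply
    respectively $D(y)\prec D(x)$, $D(y)\preceq D(x)$,
    $D(y)\sim D(x)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The path $Q$ is terminating by
  Corollary~\ref{cor:dominant-terminates}. By
  Lemma~\ref{lem:dominant}, $D(P)\prec D(Q)$ for every other
  terminating path $P$ with $P(0)\leq\m$. In view of \eqref{eq:D},
  this gives (1) and the first two implications in (2). For the third,
  apply the first to $y-x$.
\end{proof}

\begin{thm}\label{thm:extension}
  For every pre-derivation $D_\li$, the map $D$ defined by
  \eqref{eq:D} is a surreal derivation extending $D_\li$.
\end{thm}

\begin{proof}
  We verify the conditions of Theorem~A, beginning with (2). Let
  $(x_i)_{i\in I}$ be summable and put $X:=\bigcup_i\supp(x_i)$. The
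  family $((x_i)_{P(0)}D(P))$, indexed by $I\times\Pa(X)$, is
  summable, because $X$ is tame and for each $P$ only finitely many
  coefficients $(x_i)_{P(0)}$ are non-zero. Grouping it by $P$ gives
  $D(\sum_ix_i)$, and grouping it by $i$ gives $\sum_iD(x_i)$.

  (1) Summing \eqref{eq:tail} over $\Pa(\m)$, we get
  \begin{equation}
    D(\m)=\m D(\log\m)\qquad(\m\in\M).\label{eq:monomial}
  \end{equation}
  Hence $D(\m\n)=\m\n D(\log\m+\log\n)=\m D(\n)+\n D(\m)$ for
  $\m,\n\in\M$. By (2),
  \[
    D(xy)=\sum_{\m,\n}x_\m y_\n\bigl(\m D(\n)+\n D(\m)\bigr)
    =xD(y)+yD(x).
  \]

  (3) By (1), the numbers $x$ with $D(\exp(x))=\exp(x)D(x)$ are closed
  under addition. They include $\J$ by \eqref{eq:monomial}, and $\R$
  trivially. They include the infinitesimals, since by (1) and (2) the
  exponential series can be differentiated term by term. Every surreal
  number is a sum of numbers of these three kinds.

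  (4) If $x\notin\R$, subtract its constant term and apply
  Lemma~\ref{lem:leading}(1) to get $D(x)\neq0$.

  (5) If $x>\N$, then in Lemma~\ref{lem:leading}(1) we have $x_\m>0$
  and $\m>1$, and $D(Q)>0$ by \eqref{eq:path} and
  Corollary~\ref{cor:dominant-terminates}.
\end{proof}

Together with Proposition~\ref{prop:pre}, this proves Theorem~A.

\begin{cor}\label{cor:existence}
  Formula \eqref{eq:D} extends $\partial_\li$ to a surreal derivation
  $\partial$.
\end{cor}

The paths of \cite{BM} carry their coefficients with them: our path
$P$ from $\p_0\in\supp(x)$ appears there as
$(x_{\p_0}\p_0,\,r_0(P)\p_1,\,r_1(P)\p_2,\dots)$. With this
translation, \eqref{eq:D} is \cite[Def.\ 6.21]{BM}. By
Remark~\ref{rem:same}, $\partial$ is therefore the Berarducci--Mantova
derivation.

\section{Integration}

We first integrate monomials approximately. The formula is of the kind
used by Rosenlicht \cite{Rosenlicht1983} in Hardy fields, but here it
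can be verified directly.

\begin{lem}\label{lem:asymptotic}
  For every $\m\in\M$ there is a unique monomial $A(\m)\neq1$ such
  that $\partial(A(\m))\asymp\m$.
\end{lem}

\begin{proof}
  Uniqueness follows from Lemma~\ref{lem:leading}(2). Since
  $\supp(\log\m)$ is a set, there is an ordinal $\alpha$ such that
  $u:=\ell_{\alpha+1}$ does not belong to it. By \eqref{eq:d-ell},
  \[
    \gamma:=\log\frac{\m}{\partial(u)}
    =\log\m+\sum_{\beta\leq\alpha}\ell_{\beta+1}
  \]
  has $u$ in its support, so $\gamma\succeq u\succ1$. Put
  $f:=\partial(\gamma)/\partial(u)$. We have $f\succeq1$ by
  Lemma~\ref{lem:leading}(2), and $f\prec\gamma^2$ by
  Lemmas~\ref{lem:leading}(1) and~\ref{lem:growth}. Hence
  $\log|f|\prec\gamma$.

  Now let $y:=\m/\partial(\gamma)=\exp(\gamma)/f$. Then
  $\log|y|=\gamma-\log|f|\sim\gamma$. It follows that $y\not\asymp1$
  and, by Lemma~\ref{lem:leading}(2), that
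  \[
    \partial(y)=y\,\partial(\log|y|)\sim y\,\partial(\gamma)=\m.
  \]
  By the same lemma, we can take for $A(\m)$ the leading monomial of
  $y$.
\end{proof}

We pass to exact integrals by the usual maximality argument for Hahn
fields (compare \cite[Thm.\ 47]{Kuhlmann2011}). As in \cite{ADH}, we
avoid proper classes by working inside a suitable set.

\begin{prop}\label{prop:surjective}
  Every $x\in\no$ is of the form $\partial(y)$ for some $y\in\no$.
\end{prop}

\begin{proof}
  Put $X_0:=\supp(x)$ and
  $X_{n+1}:=\bigcup_{\m\in X_n}\supp(\partial(A(\m)))$, and let $X$ be
  the set $\bigcup_nX_n$. If $\supp(y)\subseteq A(X)$, then
  $\supp(x-\partial(y))\subseteq X$. Let $Y$ be the set of all $y$
  such that $\supp(y)\subseteq A(X)$ and
  \[
    x-\partial(y)\prec\partial(\n)\quad\text{for all }\n\in\supp(y).
  \]
  We order $Y$ by truncation. Note that $0\in Y$.

  Given a chain in $Y$, let $y$ be the series formed by all the terms
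  of its members, so that each member is a truncation of $y$. For
  $\n\in\supp(y)$, choose a member $z$ with $\n\in\supp(z)$. Then
  $y-z\prec\n$, so by Lemma~\ref{lem:leading}(2)
  \[
    x-\partial(y)=(x-\partial(z))-\partial(y-z)\prec\partial(\n).
  \]
  Thus $y\in Y$. By Zorn's lemma, $Y$ has a maximal element, which we
  now call $y$.

  Suppose that $x-\partial(y)\neq0$, and let $\m\in X$ be its leading
  monomial. Put $\p:=A(\m)$ and choose $r\in\R\setminus\{0\}$ with
  $x-\partial(y)\sim r\partial(\p)$. For every $\n\in\supp(y)$ we have
  $\partial(\p)\prec\partial(\n)$, and hence $\p<\n$ by
  Lemma~\ref{lem:leading}(2). Moreover,
  $x-\partial(y+r\p)\prec\partial(\p)$. So $y+r\p$ belongs to $Y$ and
  has $y$ as a proper truncation, a contradiction.
\end{proof}

\begin{thm}\label{thm:liouville}
  The pair $(\no,\partial)$ is a Liouville closed $H$-field, and
  $\partial(x)\prec1$ whenever $x\prec1$.
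\end{thm}

\begin{proof}
  The $H$-field axioms follow from conditions (4) and (5) of
  Theorem~A, since every $x\preceq1$ is a real number plus an
  infinitesimal. The field $\no$ is real closed
  \cite[Thm.\ 5.10]{Gonshor1986}. Given $x$,
  Proposition~\ref{prop:surjective} provides $y$ with $\partial(y)=x$,
  and then $z:=\exp(y)$ satisfies $\partial(z)/z=x$. Thus
  $(\no,\partial)$ is Liouville closed. Finally, if $x\prec1$, then
  $x\prec\omega$, so $\partial(x)\prec\partial(\omega)=1$ by
  Lemma~\ref{lem:leading}(2) and \eqref{eq:d-ell}.
\end{proof}

\end{document}
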